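\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\inv}[1]{[\![#1]\!]}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Li}{Li}

\title{Three-Particle Unitarity Cuts:\\ NNLO Single-Minus $n$-Gluon Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend spinor integration from the double cuts of one-loop amplitudes to a three-particle cut at two loops. As an application, we obtain the cut-constructible part of the leading-colour two-loop gluon amplitude with one negative helicity, for any number $n\ge5$ of legs.
\end{abstract}

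\section{INTRODUCTION}

Precise predictions for multi-jet production need gluon amplitudes with many legs and more than one loop. At one loop, the unitarity method \cite{BDDK} reduces their transcendental part to phase-space integrals of tree amplitudes. Spinor integration \cite{CSW,BBCF,BFM} turns these integrals into residues, and it completed the cut-constructible part of the next-to-leading order (NLO) six-gluon amplitude \cite{BFM,M06}. General formulas for the integral coefficients followed \cite{OPP,Forde,BF,M09}, as did results for any number of legs \cite{Berger,Ochirov}.

Much less is known at two loops (NNLO). All five-gluon amplitudes are available analytically \cite{GHL,BBHP,Abreu}. For six gluons there are numerical results for every helicity \cite{LWYZ}, and the maximal-weight symbols of the maximally helicity violating (MHV) amplitudes are known \cite{Carrolo}. The polylogarithms of the all-plus amplitude were found for any $n$ by Dunbar, Jehu and Perkins \cite{DP,DJPn}, who treated the rational one-loop amplitude as a vertex in one-loop cuts. For the next configuration, $(1^-,2^+,\ldots,n^+)$, the analytic results known to us stop at $n=5$ \cite{BBHP}.

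The all-plus strategy meets two obstacles in that configuration. The three-particle cuts no longer vanish. Moreover, the one-loop vertex has double poles for complex momenta \cite{BDK1}, so that one box receives different coefficients from the double cuts in different channels.

We evaluate the three-particle cut in closed form for every $n$, and prove that it removes this mismatch exactly. The outcome is Eq.~(\ref{main}), which reproduces all four-dimensional cuts of the amplitude. It includes the six-gluon case, one order beyond \cite{BFM,M06}. As in those papers, terms without cuts are not determined.

\subsection{Setup}

\subsubsection{Helicity Amplitudes}

We consider pure Yang--Mills theory at leading colour. The $L$-loop colour-ordered amplitude is written as $ig^{n-2}(g^2N_c/16\pi^2)^L\cA^{(L)}$. We use $s_{ij}=\la ij\ra[ji]$, and reverse a momentum by $\lt\to-\lt$. Gluon $1\equiv n+1$ has negative helicity. We choose
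\[
\lambda_1=(1,0),\qquad \lambda_i=(z_i,1),\qquad \la1i\ra=1,\qquad \la ij\ra=z_{ij}=z_i-z_j ,
\]
so that gluon 1 sits at $z=\infty$ and $1/z_{1i}=0$. Let
\[
\PT=\frac1{\la12\ra\cdots\la n1\ra},\qquad
R_l=\sum_{k=l}^n\lt_k,\qquad \rho_l=[R_lR_{l+1}],\qquad
\tau_l=\frac1{z_{l-1,l}}+\frac1{z_{l,l+1}} .
\]
Momentum conservation gives $R_2=0$.

The MHV tree is $\la jk\ra^4\,\PT$, and the next-to-MHV (NMHV) trees are given in \cite{DH}. The all-plus one-loop amplitude is \cite{allplus}
\begin{equation}
\cA^{(1)}=-\frac{\PT}3\sum_{i<j<k<l}\la ij\ra[jk]\la kl\ra[li].
\label{allplus}
\end{equation}
The single-minus one is $\cA^{(1)}=\PT\,(T_1+T_2)/3$ \cite{BDK2}, where in our frame
\begin{equation}
T_1=-\sum_{l=3}^{n-1}\rho_l\tau_l,\qquad
T_2=-\sum_{3\le l<p\le n-1}
\frac{z_{l-1,l}\,z_{p,p+1}\,[R_lR_{p+1}]^3\,[R_l|F^2|R_{p+1}]}
{s_{l\ldots p}\,D_{l-1}D_l\,E_pE_{p+1}} ,
\label{oneminus}
\end{equation}
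\[
F=\sum_{l\le j<k\le p}|j]\,z_{jk}\,[k|,\qquad
D_k=\sum_{j=l}^p[R_{p+1}\,j]\,z_{jk},\qquad
E_k=\sum_{j=l}^p[R_l\,j]\,z_{jk}.
\]

\subsubsection{Four-Dimensional Cuts}\label{sec:cuts}

Let $I_r=\int d^D\ell/(i\pi^{D/2})\prod_{k=1}^r\ell_k^{-2}$ denote the one-loop scalar integrals. Since the single-minus tree vanishes, the infrared poles of the bare two-loop amplitude are one-mass triangles \cite{Catani,BBHP},
\begin{equation}
\cA^{(2)}=-\cA^{(1)}\sum_k s_{k,k+1}\,I_3(s_{k,k+1})+\cF+O(\epsilon).
\label{IR}
\end{equation}
Here $\cA^{(1)}$ is kept to all orders in $\epsilon$. We study the finite remainder $\cF$.

Take a channel $K=p_i+\dots+p_j$, with gluon 1 on the right of the cut and $i,\dots,j$ on the left. Normalize the discontinuity by $\Delta_K\log(-K^2)=-1$. The two- and three-particle phase spaces have volumes $1/8\pi$ and $K^2/256\pi^3$. Writing $\la\cdot\ra_r$ for the average over $r$-particle phase space, the cut is therefore
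\begin{equation}
C_K=\la f\ra_2+C_K^{(3)},\qquad
f=\sum_{\rm hel}\big(\cA_L^{(1)}\cA_R^{(0)}+\cA_L^{(0)}\cA_R^{(1)}\big),\qquad
C^{(3)}_K=-\frac{K^2}2\Big\la\sum_{\rm hel}\cA_L^{(0)}\cA_R^{(0)}\Big\ra_3 .
\label{cut}
\end{equation}
The minus sign is the factor $-1$ per cut gluon that comes with $\lt\to-\lt$.

A tree with four or more legs needs two negative helicities. Hence $f$ contains only the products all-plus $\times$ NMHV and single-minus $\times$ MHV, while $C_K^{(3)}$ contains only MHV $\times$ MHV.

All quantities in (\ref{cut}) are four-dimensional, with two prescriptions.
\begin{enumerate}
\item A double pole $1/(z-z_0)^2$ on the integration sphere is integrated by removing a small disc. This is Lorentz invariant, because M\"obius maps preserve circles.
\item If $K=\pm(p_a+p_b)$, we subtract the cut of the triangle in (\ref{IR}), replacing $f$ by $f+\cA^{(1)}_nK^2/t$. Here $t$ is the uncut propagator of that triangle. The four-point tree behaves as $-K^2/t$ in the forward direction, so this removes the divergence. The remaining forward singularities are averaged over the azimuth.
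\end{enumerate}

By the \emph{cut-constructible part} we mean a function $\cF^{cc}$ with $\Delta_K\cF^{cc}=C_K$ in every channel. It is unique up to terms without cuts. To identify it with the transcendental part of $\cF$, one assumes that the $O(\epsilon)$ terms of the cuts only rebuild the first term of (\ref{IR}). The same assumption underlies \cite{DP,DJPn}. We do not prove it, but Section~\ref{sec:check} tests it against a $D$-dimensional calculation.

\subsubsection{Integral Basis}

As in \cite{BBCF,BFM}, we use bubbles, three-mass triangles $I_3^{3m}$, and finite boxes $I_4^F$. A finite box is a scalar box whose poles have been removed by subtracting one- and two-mass triangles.

Boxes with two opposite massless corners play a special role. Let the corners be $a,Q,b,P$ in cyclic order, with $s=(p_a+Q)^2$ and $t=(Q+p_b)^2$. Then $I_4^F=-2G_{ab}/(st-P^2Q^2)$, where \cite{BST}
\[
G_{ab}=\Li_2(1-cP^2)+\Li_2(1-cQ^2)-\Li_2(1-cs)-\Li_2(1-ct),\qquad c=\frac{s_{ab}}{P^2Q^2-st}.
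\]

In the channel $K$, the labels $a\in\{i-1,i\}$ and $b\in\{j,j+1\}$ run over the gluons next to the cut. Set $\zeta=+1$ for $i,j$ and $\zeta=-1$ for $i-1,j+1$. With $|z\ra=(z,1)$, define for each pair
\begin{align}
&\alpha(z)=\la z|K|a],\qquad A=\alpha(z_a),\qquad \alpha_0=\alpha(z_b),\qquad x=\alpha_0/A,\nonumber\\
&\beta(z)=\la z|K|b],\qquad B=\beta(z_b),\qquad \beta_0=\beta(z_a),\qquad y=\beta_0/B,\label{defs}\\
&X=xy,\qquad d=z_{ab},\qquad N=\frac{AB}{d^2s_{ab}}=\frac{K^2}{d^2(1-X)} .\nonumber
\end{align}
The last equality is the Schouten identity $AB-\alpha_0\beta_0=K^2s_{ab}$. Since $\alpha_0\beta_0=st-P^2Q^2$, we have $1-cK^2=1/X$. In each channel of the box, therefore,
\begin{equation}
\Delta_KG_{ab}=-\zeta_a\zeta_b\log X .
\label{discG}
\end{equation}
If $a$ is gluon 1, all formulas are read in the limit $z_a\to\infty$ with $\lt_a=\lt_1/z_a$. The same holds for $b$.

\section{THE METHOD}

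Let $\ell_1$ be the cut gluon between $i-1$ and $i$, and $\ell_2$ the one between $j$ and $j+1$. We write their spinors as $(u,1)$ and $(v,1)$. Their momenta are outgoing from the right-hand amplitude. Define
\[
S_1(u)=\sum_a\frac{\zeta_a}{u-z_a},\qquad S_2(v)=\sum_b\frac{\zeta_b}{v-z_b}.
\]

The three-particle cut has a middle gluon, with spinor $(w,1)$. The two Parke--Taylor factors multiply to $-\PT\,S_1S_2/[(u-w)^2(w-v)^2]$. The helicity sum is
\[
(u-w)^4+(w-v)^4+(u-v)^4=2(u-w)^2(w-v)^2\,g,\qquad
g=1+\frac{(u-v)^2}{(u-w)^2}+\frac{(u-v)^2}{(w-v)^2}.
\]
Hence
\begin{equation}
C_K^{(3)}=\PT\,K^2\,\la S_1(u)\,S_2(v)\,g\ra_3 .
\label{C3}
\end{equation}
The integrand depends on the directions of the cut gluons, but not on their energies.

\subsection{Decomposition into Three Spheres}

\subsubsection{Laplace transform}

Momentum conservation couples the three directions. We remove it by a Laplace transform, a classical device for phase-space integrals \cite{LM}. Keep the external spinors fixed, multiply by $e^{-2\xi\cdot K}$ with $\xi$ future timelike, and integrate $K$ over the forward cone.

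The cut momenta then become independent, and each direction is uniformly distributed in the rest frame of $\xi$. Its probability measure is
\[
\frac1\pi\,\partial_{\bar z}k\;d^2z,\qquad
k(z)=\partial_z\log\la z|\xi|z]=\frac{\la1|\xi|z]}{\la z|\xi|z]},\qquad \partial_zk=-k^2 .
\]
Write $\mathbb E$ for the average with this measure in each variable. Write $\inv{\varphi}$ for the function of $K$ whose transform is $\varphi(\xi)$ times the transform of $K^2$. Then (\ref{C3}) becomes
\[
C_K^{(3)}=\PT\,\inv{\mathbb E(S_1S_2\,g)} .
\]
This determines the cut as a distribution in $K$. It will turn out to be an ordinary function.

\subsubsection{Residues on each sphere}

Each average is now a spinor integral of the one-loop kind. For a rational function $\varphi$ with simple poles $z_0$, Stokes' theorem gives
\begin{equation}
\mathbb E(k^p\varphi)=\frac1{p+1}\bigg[\oint_{|z|\to\infty}\frac{dz}{2\pi i}\,k^{p+1}\varphi-\sum_{z_0}k(z_0)^{p+1}\Res_{z_0}\varphi\bigg],
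\label{stokes}
\end{equation}
where $k=1/z+O(|z|^{-2})$ at infinity.

In particular $\mathbb E_w(w-u)^{-1}=-k(u)$. Differentiating in $u$ gives $\mathbb E_w(w-u)^{-2}=k(u)^2$, with the disc prescription. Thus
\[
\mathbb E_w\,g=1+(u-v)^2\big[k(u)^2+k(v)^2\big].
\]

Put $k_a=k(z_a)$, and suppose first that gluon 1 is not next to the cut. Then $S_1$ and $S_2$ fall off as $1/z^2$, and (\ref{stokes}) gives
\[
\mathbb E_u\big[S_1(u)(u-v)^2k(u)^2\big]=-\tfrac13\sum_a\zeta_a(z_a-v)^2k_a^3,\qquad
\mathbb E_v\big[S_2(v)(z_a-v)^2\big]=-\sum_b\zeta_b\,(d^2k_b+d).
\]
The term $d$ comes from the circle at infinity. Altogether,
\begin{equation}
\mathbb E(S_1S_2\,g)=\sum_{a,b}\zeta_a\zeta_b\Big[k_ak_b+\tfrac13k_a^3(d^2k_b+d)+\tfrac13k_b^3(d^2k_a-d)\Big].
\label{Ex}
\end{equation}
If gluon 1 is next to the cut, we send the corresponding $z_a$ or $z_b$ to infinity. The integrand $S_1S_2\,\mathbb E_wg$ converges in $L^1$, so the limit commutes with the average.

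\subsection{Logarithmic and rational terms of the three-particle cut}

\subsubsection{Parametric integration}

It remains to invert the transform. Multiplication by $\la1|\xi|a]$ acts as a derivative along the null vector $|1\ra[a|$, which sends $K^2$ to $\la1|K|a]$. Division by $\la a|\xi|a]$ acts as the shift $K\to K-tp_a$, integrated over $t>0$. Here we may take $p_a$ and $p_b$ of positive energy, because $k_a$ does not depend on the scale of $\lt_a$. We find
\[
\inv{k_a}=K^2\,\frac{\la1|K|a]}A=K^2\,\frac{1-x}d,\qquad
\inv{k_ak_b}=\int_0^\infty\! dt\,dt'\,\la1|q|a]\,\la1|q|b]\,\delta^{(+)}(q^2),
\]
with $q=K-tp_a-t'p_b$.

The delta function fixes $t'$, with Jacobian $1/\nu$, where $\nu=B-ts_{ab}$. On its support,
\[
\la1|q|a]=\frac{\alpha_0(\beta_0-\nu)}{\nu d},\qquad \la1|q|b]=\frac{\beta_0-\nu}d,\qquad 0\le t\le\frac{K^2}A .
\]
Therefore
\begin{align}
\inv{k_ak_b}&=\frac{\alpha_0}{d^2s_{ab}}\int_{XB}^Bd\nu\,\Big(1-\frac{\beta_0}\nu\Big)^2
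=2NX\log X+\frac{K^2}{d^2}(x+y)\nonumber\\
&=-\frac{K^2}{d^2}(1-x)(1-y)+N\phi(X),\qquad \phi(X)=1-X^2+2X\log X .
\label{kk}
\end{align}

\subsubsection{Higher powers}

No further integration is needed. We have $k_a^3=\frac12\partial_a^2k_a$, where $\partial_a$ differentiates in $z_a$ at fixed $\lt_a$ and $K$. The operator $\theta=d\,\partial_a$ acts by
\[
\theta x=x(x-1),\qquad \theta X=x(X-1),\qquad \theta N=-(2+x)N,\qquad d^2\partial_a^2=\theta^2-\theta .
\]
It follows that
\[
\tfrac16d^2\partial_a^2(N\phi)=N\big[(1+x)\phi+x(1-X)\phi'+\tfrac16x^2(1-X)^2\phi''\big].
\]
The first term in the second line of (\ref{kk}) is $K^2k_ak_b$ at $\xi=K$. Together with $\inv{k_a}$, it contributes $K^2y(1-x)^3/3d^2$. Thus
\[
\inv{\tfrac13k_a^3(d^2k_b+d)}=2N(X+x)\log X+\frac{K^2}{d^2}\Big[1+X+3x-xX+\frac{x(1-X)^2}{3y}+\frac{y(1-x)^3}3\Big].
\]
The last term of (\ref{Ex}) follows by $x\leftrightarrow y$. Adding the three terms, we obtain the three-particle cut for all $n$:
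\begin{equation}
C_K^{(3)}=\PT\sum_{a,b}\zeta_a\zeta_b\bigg\{2N(3X+x+y)\log X
+\frac{K^2}{d^2}\Big[2+\frac{13}3(x+y)+\frac{1-2X}3\Big(\frac xy+\frac yx\Big)\Big]\bigg\}.
\label{three}
\end{equation}
Its only logarithms are the box cuts (\ref{discG}).

\subsection{Simple poles in the double cut}\label{sec:simple}

On the double cut, $\lt_{\ell_1}=\la v|K/(v-u)$, so $f$ is a rational function of $u$ and $v$. The real sphere is $v=\hat u$, where the antipode $\hat u$ is defined by $\la\hat u|K|u]=0$. At $\xi=K$ we have $k(u)=1/(u-\hat u)$, and hence
\[
\la f\ra_2=\frac1\pi\int d^2u\;\frac{\partial\hat u}{\partial\bar u}\;h(u,\hat u),\qquad h=\frac f{(u-v)^2}.
\]

We recall the one-loop result \cite{BBCF,BFM,OPP,BF}. Suppose that $f$ is integrable, and that its poles at finite loop momentum are simple and lie on uncut propagators. Then
\begin{equation}
\la f\ra_2=\sum c_4\,\Delta_KI_4^F+\sum c_3\,\Delta_KI_3^{3m}+b_K .
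\label{reduction}
\end{equation}
The coefficients are found as follows.
\begin{itemize}
\item Multiply $f$ by the two further propagators of a box. Then $c_4$ is the half-sum of its values on the two solutions of the quadruple cut \cite{BCF}.
\item Multiply $f$ by the third propagator of a triangle, and parametrize the triple cut as $\ell=\ell_0+te_++t^{-1}e_-$. Then $c_3$ is the half-sum of the $t^0$ terms at $t\to\infty$ and $t\to0$ \cite{Forde}.
\item Expand $h=\sum_ph_p(u)(u-v)^{-p-1}$ around $v=u$. Then the rational part of the primitive in $v$ gives \cite{M09}
\begin{equation}
b_K=-\sum_{z_0}\Res_{z=z_0}\ \sum_{p\ge1}\frac{h_p(z)}{p\,(z-\hat z_0)^p},
\label{bubble}
\end{equation}
where $z_0$ runs over the poles of the forms $h_p\,dz$ and over infinity.
\end{itemize}

The point $(u,v)=(z_a,z_b)$ is one solution of the quadruple cut of $G_{ab}$. Near it, the two propagators are $-\zeta_a(u-z_a)\alpha_0/d$ and $\zeta_b(v-z_b)\beta_0/d$. This solution therefore contributes to the cut the term
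\begin{equation}
-\log X\ \Res_{v=z_b}\Res_{u=z_a}h .
\label{rule}
\end{equation}

\subsection{Double poles in the double cut}

\subsubsection{Complex factorization}

Call a pole of a one-loop amplitude \emph{tree-like} if it is simple and its residue is the usual sum of products of a tree and a one-loop amplitude. In this sum, three-point one-loop amplitudes count as zero.

The soft factor underneath the double pole was found in \cite{BDK1}, for a pair next to the negative-helicity gluon; see also \cite{ADP,CP}. We need it for every pair.

\begin{lemma}
All poles of the all-plus and single-minus amplitudes are tree-like, with one exception. In the single-minus amplitude, let $m$ be the negative-helicity gluon. Let $e,a,a',e'$ be consecutive legs, with $a$ and $a'$ of positive helicity. Then at $\la aa'\ra=0$ it is $\cA^{(1)}-W$ that has a tree-like pole, where
\begin{equation}
W=-\frac{\PT}3\,\la ma\ra^2\la ma'\ra^2\,\frac{[aa']}{\la aa'\ra}\,\frac{\la ea'\ra\la ae'\ra}{\la ea\ra\la a'e'\ra}.
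\label{W}
\end{equation}
\end{lemma}

\begin{proof}
In (\ref{allplus}), cyclic symmetry lets us take the pole $\la12\ra=0$. Terms containing both legs vanish there. The others combine into the amplitude with the two legs merged.

Now take $m=1$ in (\ref{oneminus}). For four legs, $W$ is the whole amplitude, so assume at least five. The poles in multi-particle invariants and in $[12]$ and $[n1]$ are simple, and factorize into an MHV tree and an all-plus amplitude \cite{BDK1,BDK2}. There is no pole in $[l,l+1]$ for two positive helicities, since $F^2=s_{l,l+1}F$ when $p=l+1$.

The limit $\la12\ra\to0$ is $z_2\to\infty$ with $R_3=-\lt_2=O(1/z_2)$. Here $\rho_3\to0$. In the $l=3$ terms of $T_2$, the numerator is $O(z_2^{-3})$, the $D$'s are finite, and each $E$ is of order $1/z_2$. These terms therefore vanish as well. What remains is the $(n-1)$-point formula. The pole $\la n1\ra=0$ follows by reflection.

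Finally, let $\delta=z_{aa'}\to0$ and put $\rho=[R_aR_{a+2}]$. The terms of $T_2$ with $l=a'$ or $p=a$ are $O(\delta)$. All other terms tend to the $(n-1)$-point terms with $\lt_a+\lt_{a'}$ in place of the pair, except $(l,p)=(a,a')$. That term equals
\[
\frac{z_{ea}\,z_{a'e'}\,\rho^3}{\delta\,(\rho z_{ea}+\rho_{a'}\delta)(\rho z_{a'e'}+\rho_a\delta)}
=\frac\rho\delta-\frac{\rho_{a'}}{z_{ea}}-\frac{\rho_a}{z_{a'e'}}+O(\delta).
\]
Add the terms $l=a,a'$ of $T_1$, and use $\rho_a+\rho_{a'}-\rho=[aa']$. The sum is
\[
-[aa']\Big(\frac1\delta+\frac1{z_{ea}}+\frac1{z_{a'e'}}\Big)-\rho\Big(\frac1{z_{ea}}+\frac1{z_{a'e'}}\Big)+O(\delta).
\]
The first term gives $W$. The second is the term of the merged leg in the $(n-1)$-point $T_1$. If $a=2$ or $a'=n$, the exceptional term is absent and $\rho=0$, and $T_1$ alone gives the same expression.
\end{proof}

We now insert $W$ into the cut. The Parke--Taylor factors of the two sides multiply to $\PT\,S_1S_2/(u-v)^2$. Let $a$ be a positive-helicity neighbour of $\ell_1$, and put $\delta=u-z_a$.

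If $\zeta_a=-1$, the loop is on the right and $m=1$. The four consecutive legs are $a-1,a,\ell_1,\ell_2$, and the tree supplies $(u-v)^4$. If $\zeta_a=+1$, the loop is on the left and $m=\ell_2$. The four legs are $\ell_2,\ell_1,a,a+1$, and the tree supplies $1$. In both cases the square bracket in (\ref{W}) is $\alpha(v)/(u-v)$.

The contribution to $h$ is thus $-\frac13\PT\,S_1S_2\,\alpha(v)/(u-v)$ times
\[
-\frac1\delta+\frac1{z_{a-1,a}}+\frac1{z_a-v}+O(\delta)\quad(\zeta_a=-1),\qquad
\Big(\frac{z_a-v}{u-v}\Big)^3\Big(\frac1\delta+\frac1{z_{a,a+1}}\Big)\quad(\zeta_a=+1).
\]
Expanding $S_1$ and $u-v$ in $\delta$, both singular parts take the form
\begin{equation}
h_a=-\frac{\PT}3\,\frac{S_2(v)\,\alpha(v)}{z_a-v}
\bigg[\frac1{\delta^2}+\frac{\zeta_a}\delta\Big(\tau_a-\frac{1+3\zeta_a}{z_a-v}\Big)\bigg].
\label{ha}
\end{equation}
Reflection gives the corresponding term $h_b$. It exchanges $u\leftrightarrow v$, $a\leftrightarrow b$, $\alpha\leftrightarrow\beta$ and $S_1\leftrightarrow S_2$, and it reverses the sign of $\tau$.

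\subsubsection{Integration of the double poles}

We remove the double poles by subtracting
\[
h_{\rm dp}=-\frac{\PT}3\bigg[\sum_a\frac{S_2(v)\,\alpha(v)}{(u-v)(u-z_a)^2}+\sum_b\frac{S_1(u)\,\beta(u)}{(v-u)(v-z_b)^2}\bigg],
\]
where the sums run over positive helicities. This introduces no new poles, so (\ref{reduction}) applies to $h-h_{\rm dp}$. Both $h_{\rm dp}$ and the infrared subtraction have only a simple pole at $u=v$. Consequently $b_K$ may be computed from $h$ itself.

To integrate $h_{\rm dp}$, introduce
\[
L_b(u)=\log\frac{\la u|K|b]\la b|K|u]}{\la u|K|u]\la b|K|b]},\qquad
\partial_{\bar u}L_b=\frac{\partial\hat u}{\partial\bar u}\Big(\frac1{\hat u-z_b}-\frac1{\hat u-u}\Big).
\]
Partial fractions give
\[
\frac{S_2(v)\,\alpha(v)}{u-v}=\sum_b\frac{\zeta_b\,\alpha_0}{u-z_b}\Big(\frac1{v-z_b}-\frac1{v-u}\Big),
\]
so each $a$-term of $h_{\rm dp}$ is a total derivative in $\bar u$. The point $u=z_b$ does not contribute, because $L_b$ vanishes there. At $u=z_a$ we have $L_b=\log X$ and $\partial_uL_b=(X-1)/(dy)$. The integral is
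\begin{equation}
\frac{\PT}3\sum_b\zeta_b\,\alpha_0\,\partial_u\frac{L_b}{u-z_b}\bigg|_{u=z_a}
=-\frac{\PT}3\sum_b\frac{\zeta_b}{d^2}\Big[\alpha_0\log X+(1-X)\,A\,\frac xy\Big].
\label{dp}
\end{equation}
The logarithm agrees with (\ref{rule}). That rule therefore holds for the full $h$, double poles included.

\subsection{Adding the Cuts}

The rational terms of (\ref{three}), of (\ref{dp}) and of its mirror image add up to $\sum_{a,b}r_{ab}$, where
\begin{equation}
r_{ab}=\frac{\PT}{d^2}\bigg\{\zeta_a\zeta_bK^2\Big[2+\frac{13}3(x+y)+\frac{1-2X}3\Big(\frac xy+\frac yx\Big)\Big]
-\frac{1-X}3\Big(\zeta_bA\,\frac xy+\zeta_aB\,\frac yx\Big)\bigg\}.
\label{rab}
\end{equation}

If $K=\pm(p_a+p_b)$, this pair defines no box, and $x=y=0$. We implement the azimuthal average by displacing $K$ transversely and averaging over the direction of the displacement. As the displacement shrinks, the logarithms of this pair vanish. The only direction-dependent terms are $x/y$ and $y/x$. They cancel between the two- and three-particle cuts, because $\zeta_bA=\zeta_aB=K^2$. For this pair,
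\begin{equation}
r_{ab}=2\,\PT\,K^2/d^2 ,
\label{rab2}
\end{equation}
which is zero if $a$ or $b$ is gluon 1.

\section{NNLO $n$-Gluon Amplitude}

We can now assemble the amplitude. For each box, define the ordinary quadruple cut
\begin{equation}
c_4=\frac12\sum_{\rm solutions}\ \sum_{\rm hel}\ \sum_{\rm corners}\cA^{(1)}\cA^{(0)}\cA^{(0)}\cA^{(0)} .
\label{c4}
\end{equation}
The one-loop amplitude is placed in turn at each corner with at least two external gluons. Counting negative helicities shows that four-mass boxes are absent.

For each three-mass triangle, let $c_3$ be obtained as in Section~\ref{sec:simple} from the triple cut $\sum\cA^{(1)}\cA^{(0)}\cA^{(0)}$. Both trees are MHV. The loop is all-plus, at one of the two corners that do not contain gluon 1.

For $2\le a$ and $a+2\le b\le n$, put $Q=p_{a+1}+\dots+p_{b-1}$ and define
\begin{align}
\gamma_{ab}=-\PT\bigg\{&\frac{\la b|Q|a]}{3z_{ab}}\Big(\tau_a+\frac2{z_{ab}}\Big)
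+\frac{\la a|Q|b]}{3z_{ab}}\Big(\tau_b+\frac2{z_{ab}}\Big)\nonumber\\
&+\frac{6\la b|Q|a]\la a|Q|b]+2\la b|Q|a]\la b|Q|b]+2\la a|Q|b]\la a|Q|a]}{z_{ab}^2\,s_{ab}}\bigg\}.
\label{gamma}
\end{align}
For $3\le a\le n-1$, define
\begin{equation}
\gamma_{a1}=-\tfrac13\,\PT\,\rho_a\tau_a .
\label{gamma1}
\end{equation}

\begin{theorem}
For every $n\ge5$ and generic momenta, the function
\begin{equation}
\cF^{cc}=\sum c_4\,I_4^F+\sum\gamma_{ab}\,G_{ab}+\sum c_3\,I_3^{3m}
-\sum_K\Big(b_K+\sum_{a,b}r_{ab}\Big)\log(-K^2)
\label{main}
\end{equation}
satisfies $\Delta_K\cF^{cc}=C_K$ in every channel. Here $b_K$ is given by (\ref{bubble}), and $r_{ab}$ by (\ref{rab}) and (\ref{rab2}). Each box, triangle and channel is counted once.
\end{theorem}

\begin{proof}
By Section 2, $C_K$ is the sum of $b_K+\sum r_{ab}$ and a combination of cuts of finite boxes and three-mass triangles. We must show that the coefficients in this combination are those of (\ref{main}), whichever channel is used.

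The three-particle cut and $h_{\rm dp}$ contain no three-mass triangle. The third propagator of such a triangle is a multi-particle pole, which is tree-like. Its coefficient is therefore $c_3$ in each channel.

For a box, take the two residues of $h$ one after the other, and apply the Lemma at each step. The tree-like parts give (\ref{c4}). The other parts are $h_a$ and $h_b$. As a function of $v$, $h_a$ has poles only at the points $z_b$ and on the diagonal, and likewise for $h_b$. They therefore affect only the solution $(z_a,z_b)$ of a box $G_{ab}$.

At that point their contributions add. Indeed, the residue at $u=z_a$ of the term $W$ for $b$ is the term $W$ for $b$ of the amplitude in which $\ell_1$ and $a$ are merged.

Suppose first that $a,b\ne1$. By (\ref{discG}), (\ref{rule}) and (\ref{ha}), the double cut adds to the coefficient of $G_{ab}$ the amount
\begin{equation}
-\PT\bigg[\frac{\alpha_0}{3d}\Big(\tau_a-\frac{1+3\zeta_a}d\Big)+\frac{\beta_0}{3d}\Big(\tau_b-\frac{1+3\zeta_b}d\Big)\bigg].
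\label{two}
\end{equation}
By (\ref{three}), the three-particle cut adds
\begin{equation}
-\frac{2\,\PT}{d^2s_{ab}}\,\big(3\alpha_0\beta_0+\alpha_0B+\beta_0A\big).
\label{thr}
\end{equation}

The channels of the box are $K=Q+\frac12(1+\zeta_a)p_a+\frac12(1+\zeta_b)p_b$. In all of them $\alpha_0=\la b|Q|a]$ and $\beta_0=\la a|Q|b]$, whereas
\[
B=\la b|Q|b]+\tfrac12(1+\zeta_a)s_{ab},\qquad A=\la a|Q|a]+\tfrac12(1+\zeta_b)s_{ab}.
\]
The channel dependence of (\ref{two}) is thus $\PT\,(\zeta_a\alpha_0+\zeta_b\beta_0)/d^2$. That of (\ref{thr}) is exactly its negative. The sum of the two expressions is (\ref{gamma}).

Now let the massless corners be a gluon $a$ and gluon 1. There is no term $W$ at gluon 1. Suppose the left side of the cut contains $Q=p_{a+1}+\dots+p_n$. In the limit $z_b\to\infty$ we have $\beta_0\to0$ and $\alpha_0/d\to-\la1|Q|a]=\rho_a$. Then (\ref{thr}) vanishes and (\ref{two}) tends to (\ref{gamma1}). In the remaining channels the left side contains $Q'=p_2+\dots+p_{a-1}$. The mirrored limit gives the same coefficient, since $\la1|Q'|a]=\rho_a$.
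\end{proof}

The cancellation between (\ref{two}) and (\ref{thr}) involves no adjustable constant. It relates the double pole of a one-loop amplitude to an integral of two trees.

\subsection{Comparison with five gluons}\label{sec:check}

The five-gluon remainder was computed in \cite{BBHP} from $D$-dimensional cuts and integration-by-parts identities. In the notation of that paper, and up to its overall phase convention, $\cF=2F^{(2),[1]}+4F^{(2),[2]}$ and $G=-F^{(-1)}_{\rm box}$. The following comparisons were made by hand.

\begin{enumerate}
\item In (\ref{main}), the full coefficient of $G_{31}$ is
\[
\frac13\bigg[\frac{[23]\,z_{24}}{z_{23}^2z_{34}^2z_{45}}+\frac{[45]\,z_{35}}{z_{23}z_{34}^2z_{45}^2}-\frac{[23]^3}{z_{45}^2[12][31]}\bigg].
\]
The first term is $\gamma_{31}$, and the others are the two solutions of the quadruple cut. They match the three terms of $c_{45}$ in \cite{BBHP} one by one.

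\item The three-particle cut gives $G_{24}$ the term $10\,\PT\,[23][34]z_{23}z_{34}/(z_{24}^3[24])$. This is the term $c_{51}^{(2)}$ of \cite{BBHP}. The remaining double pole in $z_{24}$ agrees with $c_{51}^{(1)}$.

\item Take $(z_2,\dots,z_5)=(3,2,1,0)$ and
\[
\lt_1,\dots,\lt_5=(-4,-5),\ (1,0),\ (0,1),\ (1,3),\ (-2,-4),\qquad [23]=1 .
\]
The coefficient of $G_{25}$ is $\frac{64}{27}-\frac{32}{243}-\frac{32}{45}=\frac{1856}{1215}$, where the first number is $\gamma_{25}$. In the channel $s_{23}$, we find $b_K=-\frac{1498}{1125}$ and $\sum r_{ab}=\frac83$. The coefficient of $-\log(-s_{23})$ is therefore $\frac{1502}{1125}$. The expressions of \cite{BBHP} give the same two values.
\end{enumerate}

The last comparison tests the rational terms of (\ref{three}) and both prescriptions of Section~\ref{sec:cuts}. Table~\ref{tab} places (\ref{main}) among the known analytic results.

\begin{table}[ht]
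\centering
\caption{Analytic results for leading-colour two-loop gluon amplitudes.}
\label{tab}
\begin{tabular}{|l||c|c|c|c|}
\hline
Amplitude & $n=4$ & $n=5$ & $n=6$ & all $n$, cut part\\
\hline\hline
all-plus & \cite{BDK00} & \cite{GHL} & \cite{DJP6} & \cite{DJPn}\\
\hline
single-minus & \cite{BDD} & \cite{BBHP} & cut part: Eq.~(\ref{main}) & Eq.~(\ref{main})\\
\hline
MHV & \cite{BDD} & \cite{Abreu} & maximal weight: \cite{Carrolo} & \\
\hline
\end{tabular}
\end{table}

\section{Beyond the Double Cut}

The cut-constructible part of the two-loop single-minus amplitude lies, at every multiplicity, in the space of one-loop functions. Its coefficients are either given in closed form or are residues of known rational functions. Neither two-loop master integrals nor two-loop reduction identities enter the derivation.

The terms without cuts remain to be found. The spurious poles of (\ref{main}) constrain them, and at six points the values of \cite{LWYZ} are available for comparison. The Laplace transform of Section 2 separates the directions for any number of cut gluons, provided the integrand does not depend on their energies. The four-particle cut of the three-loop all-plus amplitude is of this type.

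\begin{thebibliography}{99}
\small
\bibitem{BDDK} Z.~Bern, L.~Dixon, D.~Dunbar, D.~Kosower, hep-ph/9403226; hep-ph/9409265.
\bibitem{CSW} F.~Cachazo, P.~Svr\v{c}ek, E.~Witten, hep-th/0403047; hep-th/0409245.
\bibitem{BBCF} R.~Britto, E.~Buchbinder, F.~Cachazo, B.~Feng, hep-ph/0503132.
\bibitem{BFM} R.~Britto, B.~Feng, P.~Mastrolia, hep-ph/0602178.
\bibitem{M06} P.~Mastrolia, \emph{Unitarity Cuts: NLO Six-Gluon Amplitudes in QCD}, Loops and Legs 2006.
\bibitem{OPP} G.~Ossola, C.~Papadopoulos, R.~Pittau, hep-ph/0609007.
\bibitem{Forde} D.~Forde, arXiv:0704.1835.
\bibitem{BF} R.~Britto, B.~Feng, arXiv:0711.4284.
\bibitem{M09} P.~Mastrolia, arXiv:0905.2909.
\bibitem{Berger} C.~Berger, Z.~Bern, L.~Dixon, D.~Forde, D.~Kosower, hep-ph/0607014.
\bibitem{Ochirov} A.~Ochirov, arXiv:1311.1491.
\bibitem{GHL} T.~Gehrmann, J.~Henn, N.~Lo~Presti, arXiv:1511.05409.
\bibitem{BBHP} S.~Badger, C.~Br{\o}nnum-Hansen, H.~Hartanto, T.~Peraro, arXiv:1811.11699.
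\bibitem{Abreu} S.~Abreu, J.~Dormans, F.~Febres~Cordero, H.~Ita, B.~Page, arXiv:1812.04586.
\bibitem{LWYZ} Y.~Liu, Y.~Wu, Z.~Yang, Y.~Zhang, arXiv:2612.28225.
\bibitem{Carrolo} S.~Carr\^olo, D.~Chicherin, J.~Henn, Q.~Yang, Y.~Zhang, arXiv:2602.02783; arXiv:2606.27801.
\bibitem{DP} D.~Dunbar, W.~Perkins, arXiv:1603.07514.
\bibitem{DJPn} D.~Dunbar, G.~Jehu, W.~Perkins, arXiv:1604.06631.
\bibitem{BDK1} Z.~Bern, L.~Dixon, D.~Kosower, hep-th/0501240.
\bibitem{DH} J.~Drummond, J.~Henn, arXiv:0808.2475.
\bibitem{allplus} Z.~Bern, G.~Chalmers, L.~Dixon, D.~Kosower, hep-ph/9312333; G.~Mahlon, hep-ph/9312276.
\bibitem{BDK2} Z.~Bern, L.~Dixon, D.~Kosower, hep-ph/0505055.
\bibitem{Catani} S.~Catani, hep-ph/9802439.
\bibitem{BST} A.~Brandhuber, B.~Spence, G.~Travaglini, hep-th/0407214.
\bibitem{LM} F.~Lur\c{c}at, P.~Mazur, Nuovo Cim.\ 31 (1964) 140.
\bibitem{BCF} R.~Britto, F.~Cachazo, B.~Feng, hep-th/0412103.
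\bibitem{ADP} S.~Alston, D.~Dunbar, W.~Perkins, arXiv:1208.0190.
\bibitem{CP} K.~Costello, N.~Paquette, arXiv:2204.05301.
\bibitem{BDK00} Z.~Bern, L.~Dixon, D.~Kosower, hep-ph/0001001.
\bibitem{DJP6} D.~Dunbar, G.~Jehu, W.~Perkins, arXiv:1605.06351.
\bibitem{BDD} Z.~Bern, A.~De~Freitas, L.~Dixon, hep-ph/0201161.
\end{thebibliography}

\end{document}
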